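\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Galois Groups and Squarefree Discriminants of Random Polynomials\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

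\begin{abstract}
Let $f$ be a polynomial of degree $n$ with i.i.d.\ coefficients drawn from a finitely supported law on $\F_q[x]$, or on any finitely generated field of positive characteristic. Assume only that the support does not lie on a line over the constants. We prove that, once its constant roots are removed, $f$ has full symmetric Galois group except with probability exponentially small in $n$. For odd $q$ and coefficients of degree at most $d$ in $\F_q[x]$, we prove that the probability that the discriminant of $f$ is squarefree tends to a positive limit as $n\to\infty$. The main tool is a geometric sieve in which the number of variables grows while each variable takes as few as two values. It is proved by the polynomial method.
\end{abstract}

\section{Introduction and main results}

A polynomial chosen at random is expected to have the largest possible Galois group. Over $\Q$ this has been studied mainly in two models. In the large box model the degree $n$ is fixed and the coefficients range over a growing interval. Here van der Waerden \cite{vdW36} showed that the group is almost always $S_n$, and Bhargava \cite{Bha25} determined the order of magnitude of the exceptional probability. The discriminant is also well understood. Bhargava, Shankar and Wang \cite{BSW22} proved that it is squarefree with a positive limit probability, and over $\F_q[x]$ the corresponding density is supplied by the squarefree sieve of Poonen \cite{Poo03}.

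In the small box model the coefficients follow a fixed law and $n\to\infty$. Irreducibility and containment of $A_n$ were proved for certain laws by Bary-Soroker and Kozma \cite{BK20} and by Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK23}. Breuillard and Varj\'u \cite{BV19} proved them for general laws under the Extended Riemann Hypothesis. Recently Kogler \cite{Kog26} proved the Odlyzko--Poonen conjecture on the irreducibility of $0,1$-polynomials, and Blachar, Breuillard and Kozma \cite{BBK26} showed that the discriminant is a square with probability $O(1/\log n)$ when the law has large entropy. They point out that showing that a double root modulo a prime is the only one seems beyond current techniques.

Entin and Popov \cite{EP23} introduced the small box model over $\F_q(x)$, with
$$f=y^n+a_{n-1}(x)y^{n-1}+\ldots+a_0(x)$$
and $a_i$ uniform in $\F_q[x]_{\le d}$, the space of polynomials of degree at most $d$. With positive probability $f$ has a nontrivial factor in $\F_q[y]$. They showed that the remaining factor almost always has alternating or symmetric Galois group, and for odd $q$ they excluded the alternating group under a polynomial Chowla conjecture. Entin \cite{Ent24} removed the conjecture, bounding the probability of a square discriminant by $O(n^{-1/3}\log^2n)$. He notes that non-uniform laws would need substantially stronger methods, and characteristic $2$ entirely different ones.

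Our first theorem determines the Galois group for every finitely supported law in positive characteristic. Let $K$ be a finitely generated field of characteristic $p$ with field of constants $\F_q$. For a nonzero $f\in K[y]$ write $f=cg$, where $c$ is the monic divisor of $f$ in $\F_q[y]$ of largest degree. We call $c$ the \emph{content} and $g$ the \emph{primitive part}. The roots of $g$ are the roots of $f$ outside $\overline\F_q$. Let $C$ be the cyclic Galois group of the splitting field of $c$ over $\F_q$.

\begin{thm}\label{thm: main}
Let $\mu$ be a finitely supported probability measure on $K$ whose support spans an $\F_q$-vector space $V$ of dimension at least $2$. Let
$$f=a_ny^n+a_{n-1}y^{n-1}+\ldots+a_0,$$
where $a_n\in V\setminus\{0\}$ is given and $a_0,\ldots,a_{n-1}$ are independent with law $\mu$. There is $\delta>0$ such that the following holds with probability $1-O(e^{-\delta n})$. The primitive part $g$ is separable of degree $m\ge n/2$,
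$$\Gal(g/K\overline\F_q)=S_m,$$
and the splitting field of $f$ is Galois over $K$ with group $C\times S_m$.
\end{thm}

\begin{rem}
The hypothesis on $\mu$ is necessary: if $\dim V=1$, then $f$ is a scalar multiple of a polynomial over $\F_q$ and its group is cyclic. Two values such as $1$ and $x$ already suffice. Monic polynomials are covered whenever $1\in V$. Exponential decay is the most one can ask for in this generality, since in the model of \cite{EP23} the polynomial $y^n+x$ has probability $q^{-(d+1)n}$.
\end{rem}

When the support is rich enough, the probability that the content is trivial has an explicit limit. For the uniform law it is the value $1-q^{-d}$ of \cite{EP23}.

\begin{thm}\label{thm: limit}
Fix $q$ and $d\ge1$. Let $\mu$ be a probability measure on $\F_q[x]_{\le d}$ whose support contains $0$ and $1$ and generates $\F_q[x]_{\le d}$ as an additive group. Let $f$ be monic of degree $n$, with the other coefficients independent with law $\mu$. Then
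$$\lim_{n\to\infty}\P\bigl(f\text{ is separable and }\Gal(f/\F_q(x))=S_n\bigr)=(1-\mu(0))\,\frac{1-q^{-d}}{1-q^{-d-1}}.$$
\end{thm}

The next theorem is a small box counterpart of the theorem of Bhargava, Shankar and Wang. It applies in particular to the model of \cite{EP23}.

\begin{thm}\label{thm: squarefree}
In the setting of Theorem \ref{thm: limit}, assume that $q$ is odd. Then
$$\sigma(\mu)=\lim_{n\to\infty}\P\bigl(\disc_y(f)\text{ is squarefree in }\F_q[x]\bigr)$$
exists and is positive.
\end{thm}

\begin{rem}
In characteristic $2$ every discriminant is a square, so $q$ must be odd here. We do not prove the polynomial Chowla conjecture of \cite{EP23}. Our arguments avoid it, and they give no result over $\Z$.
\end{rem}

As in \cite{Ent24,BBK26}, we look for primes modulo which $f$ has exactly one double root. A sieve over primes of small degree cannot give an exponential bound, since one expects the discriminant to have no small prime factors with probability about $1/n$. For the same reason that it misses these polynomials, it cannot prove squarefreeness: it says nothing about large primes. We therefore need to exclude \emph{two} double roots modulo primes of every degree, including those so large that $f$ is far from equidistributed modulo them.

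This is a condition of codimension two, but the geometric sieve of Ekedahl \cite{Eke91} and Poonen \cite{Poo03} requires variables with a long range. We treat it as an incidence problem for curves in three-space, and use degree reduction in the manner of Guth and Katz \cite{GK10} (see \cite{GZ18} for curves). Too many incidences would force the pairs $(B(y_1),B(y_2))$, where $B$ is a block of terms of $f$, onto a plane curve of low degree. We rule this out with additive polynomials. We also use throughout the fact that adding a polynomial in $y^p$ does not change $f'$, as in \cite{Poo03,Poo04,Ent24}.

Section \ref{sec: prelim} collects notation and elementary estimates. Section \ref{sec: irred} proves irreducibility by a form of Hensel's lemma. Section \ref{sec: sieve} contains the geometric sieve, and Section \ref{sec: branch} uses it to find many simple branch points. Theorem \ref{thm: main} is proved in Section \ref{sec: galois}, and Theorems \ref{thm: limit} and \ref{thm: squarefree} in Section \ref{sec: squarefree}.

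\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and reductions}

Write $k=\overline\F_q$ and $V_k=V\otimes_{\F_q}k$, and let $\cS$ be the support of $\mu$. Implied constants may depend on $K$, $\mu$ and any parameter declared fixed, such as $\epsilon\in(0,1)$. The same goes for $\delta>0$, whose value may change. We take $n$ large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(e^{-\delta n})$. For $\alpha\in k$ we put $\deg\alpha=[\F_p(\alpha):\F_p]$. We write $f'$ for the derivative in $y$, and $f^{[2]}=\sum\binom i2a_iy^{i-2}$.

We make three reductions in Theorem \ref{thm: main}.

First, we may assume that $K$ has transcendence degree one. Indeed, $K$ is the function field of a smooth, geometrically irreducible affine variety on which the elements of $V$ are regular. Choose finitely many $k$-points such that no nonzero element of $V_k$ vanishes at all of them. Any finite set of points lies on an irreducible curve, by Bertini's theorem, and this curve is defined over a finite field. Restriction to it is injective on $V_k$, so it preserves the hypotheses, the degree and the content. If the restriction of $g$ is separable with geometric Galois group $S_m$, then so is $g$, because the Galois group of a separable specialization embeds in the original one.

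Second, after dividing $f$ by a difference of two elements of $\cS$, we may assume that $u,u+1\in\cS$ for some $u$. Then $1\in V$.

Third, we replace $K$ by the smallest field $K^{p^j}$ containing $V$, which affects neither separability nor Galois groups. Then $V$ contains an element $x\notin K^p$. Let $\partial=d/dx$, acting on $K[y]$ through the coefficients.

Let $X$ be the smooth projective curve with function field $K$, and write $L(E)$ for the Riemann--Roch space of a divisor $E$. Let $D$ be the least effective divisor with $V\subset L(D)$, and put $H=\deg D$. Let $U\subset X$ be the complement of the support of $D$ and the zeros of $dx$. The elements of $V$ and $\partial V$ are regular on $U$. Thus $f(\tau,y)\in k[y]$ is defined for $\tau\in U(k)$, and $f(\cdot,\alpha)\in V_k$ for $\alpha\in k$. We have $f(\cdot,\alpha)=0$ exactly when $c(\alpha)=0$.

Let $\deg\tau$ be the degree of $\tau$ over $\F_q$. There are $O(q^t)$ points of degree at most $t$. A nonzero element of $V_k$ has at most $H$ zeros, so
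\begin{equation}\label{eq: deg tau}
f(\tau,\alpha)=0,\quad f(\cdot,\alpha)\ne0\qquad\Longrightarrow\qquad\deg\tau\le H\deg\alpha.
\end{equation}
If $\vartheta\notin k$ is a root of a nonzero $h\in V[y]$, then counting the zeros of $h(\cdot,\vartheta)$ on $X_{\F_q(\vartheta)}$ gives in the same way
\begin{equation}\label{eq: gonality}
[K(\vartheta):\F_q(\vartheta)]\le H.
\end{equation}
For a nonzero $h\in K[y]$ let $\pol(h)$ be the least divisor $E$ with $h\in L(E)[y]$. By Gauss's lemma $\pol(h_1h_2)=\pol(h_1)+\pol(h_2)$. Also $\deg\pol(h)\ge0$, with equality only if $h$ is a scalar multiple of a polynomial with constant coefficients.

W.o.p.\ every element of $\cS$ occurs among the $a_i$ in each residue class of $i$ modulo $p^2$. Hence w.o.p.
\begin{equation}\label{eq: nonzero}
\partial f\ne0,\qquad\partial f'\ne0,\qquad f^{[2]}\ne0,\qquad f'\notin K\cdot\F_q[y].
\end{equation}

\begin{lem}\label{lem: count}
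Let $M\in\F_q[y]$ be nonzero of degree $O(n)$. The number of nonzero elements of $\F_q(y)$ of degree $O(n)$ whose finite zeros and poles are all roots of $M$ is $e^{o(n)}$, uniformly in $M$.
\end{lem}

\begin{proof}
The polynomial $M$ has $t=O(n/\log n)$ distinct prime factors. Such a function is determined by a scalar and a vector in $\Z^t$ of $\ell^1$-norm $O(n)$. So the number is at most $q\,2^t\binom{O(n)}t=e^{o(n)}$.
\end{proof}

\subsection{Switches}

Put $\kappa=2\min_{v\in\cS}\mu(v)$ and $\theta=1-\kappa/2\in[1/2,1)$. If $w\ne0$ and $u+w\in\cS$, we can realize $a_i$ as
$$a_i=a_i^0+\eta_ib_iw.$$
Here $a_i^0\in\cS$, the variable $\eta_i\in\{0,1\}$ equals $1$ with probability $\kappa$ (and then $a_i^0=u$), and $b_i\in\{0,1\}$ is uniform and independent of $(a_i^0,\eta_i)$. We do this independently for each $i<n$ and call $b_i$ a \emph{switch} in the direction $w$. Except in Lemma \ref{lem: order}, the direction is $w=1$, so that $\partial f$ does not depend on the switches.

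\begin{lem}\label{lem: switch}
Let $T$ be a set of indices. Suppose that the random data other than the switches $b_i$, $i\in T$, determine a list of at most $N$ equations
$$\sum_{i\in T}\eta_ib_iv_i=z,$$
in each of which the $v_i$ are linearly independent elements of an $\F_p$-vector space. Then the probability that one of the equations holds is at most $N\theta^{|T|}$.
\end{lem}

\begin{proof}
Given the other data, each equation holds with probability at most $2^{-\sum_{i\in T}\eta_i}$. The mean of this quantity is $\theta^{|T|}$.
\end{proof}

\begin{lem}\label{lem: content}
For fixed $\epsilon$, w.o.p.\ $\deg c<\epsilon n$.
\end{lem}

\begin{proof}
The content divides every coordinate of $\partial f$ with respect to an $\F_q$-basis of $\partial V$. If $\partial f\ne0$, Lemma \ref{lem: count} leaves $e^{o(n)}$ candidates for $c$, independent of the switches. Modulo a candidate of degree at least $\epsilon n$, the $y^i$ with $i<\epsilon n$ are linearly independent. Apply Lemma \ref{lem: switch}.
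\end{proof}

\subsection{Residue classes}

Let $W\subset V$ be the additive group generated by $\cS-u$. Then
$$f=a_ny^n+u\sum_{i<n}y^i+\tilde f,\qquad\tilde f\in W[y].$$
Let $M\in\F_p[y]$ with $M(0)\ne0$. For an event $\mathcal E$ depending only on $f$ modulo $M$, let $\P^*(\mathcal E)$ be its probability when $\tilde f$ is uniform in $W[y]/MW[y]$. Under $\P^*$, events with coprime moduli are independent. The following Fourier estimate is of the kind used in \cite{BKK23}.

\begin{lem}\label{lem: fourier}
There is $\epsilon_0\in(0,1)$ such that $\P(\mathcal E)\le p^{\deg M/60}\,\P^*(\mathcal E)$ whenever $\deg M\le\epsilon_0n$. For fixed $M$ we have $\P(\mathcal E)-\P^*(\mathcal E)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
For a character $\chi$ of $W$ put $\phi(\chi)=|\sum_v\mu(v)\chi(v-u)|$. Since $\cS-u$ contains $0$ and generates $W$, there is $\rho<1$ with $\phi(\chi)\le\rho$ for all $\chi\ne1$.

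Let $t=\deg M$ and $\ell=\lfloor n/t\rfloor$. A character $\xi$ of $W[y]/MW[y]$ gives characters $\xi_i(w)=\xi(wy^i)$ of $W$. Any $t$ consecutive powers of $y$ form a basis of $\F_p[y]/M$, so $\xi\mapsto(\xi_j,\ldots,\xi_{j+t-1})$ is a bijection onto $\widehat W^t$. The inequality of arithmetic and geometric means, applied to $\ell$ blocks of length $t$, gives
$$\sum_\xi|\mathbb E\,\xi(\tilde f)|\le\sum_\xi\prod_{i<\ell t}\phi(\xi_i)\le\Bigl(\sum_\chi\phi(\chi)^\ell\Bigr)^t\le(1+|W|\rho^\ell)^t.$$
Both assertions follow by Fourier inversion.
\end{proof}

\section{Irreducibility}\label{sec: irred}

The idea of this section is that a factor of $f$ of degree at most $n/2$ is determined, up to few possibilities, by the lowest $3n/4$ coefficients. We first control the loss of precision in Hensel's lemma at $y=0$.

\begin{lem}\label{lem: order}
Fix $\epsilon$ and a nonzero homogeneous polynomial $\Pi$ of degree $e\ge1$ on $V_k$. Then w.o.p.\ $\Pi(f)\in k[y]$ satisfies $\ord_y\Pi(f)<\epsilon n$.
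\end{lem}

\begin{proof}
Let $w_1,\ldots,w_s$ be the nonzero elements of $\cS-u$. For $i\equiv j\pmod s$ use a switch in the direction $w_j$. Then $f=f^0+\sum_jw_jB_j$, where $B_j=\sum_{i\equiv j}\eta_ib_iy^i$. The scalar multiples of the affine span of $\cS$ are Zariski dense in $V_k$. So $\Pi(f^0+\sum_jw_jz_j)\in k[y][z_1,\ldots,z_s]$ is nonzero modulo $y$.

Put $t=\lfloor\epsilon n/(2se)\rfloor$ and substitute $z_1=B_1,\ldots,z_s=B_s$ in turn. It suffices to show that w.o.p.\ each substitution raises the least $y$-adic order of a coefficient by at most $et$.

At step $j$, choose a monomial in $z_{j+1},\ldots,z_s$ whose coefficient $P\in k[y][z_j]$ attains this least order. Factor $P$ over an algebraic closure of $k((y))$. By Gauss's lemma, $\ord_yP(B_j)$ exceeds the least order by at most $et$, unless $\ord_y(B_j-z)\ge t$ for a root $z$ of $P$. That confines $B_j$ to at most $e$ classes modulo $y^t$, which do not depend on the switches in $B_j$. Apply Lemma \ref{lem: switch}.
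\end{proof}

\begin{prop}\label{prop: irred}
Let $K'$ be a fixed finite separable extension of $K$. Then w.o.p.\ $g$ is irreducible over $K'$.
\end{prop}

\begin{proof}
Our normalizations and the decomposition $f=cg$ survive a finite separable extension. We may therefore take $K'=K$ and assume that the support of $D$ contains a rational point $\tau_0$. Let $\varpi$ be a uniformizer there. For $v\in L(E)$ put $\lambda_E(v)=(\varpi^{E(\tau_0)}v)(\tau_0)$, where $E(\tau_0)$ is the multiplicity of $\tau_0$ in $E$. These functionals are multiplicative, and $\lambda_D(1)=0$.

Call $v\in L(D)_k$ \emph{generic} if $\lambda_D(v)\ne0$ and $\dv(v)+D$ is reduced. The other elements form a Zariski closed cone. A general $v\in V_k$ has pole divisor $D$ and $\partial v\ne0$, and then $v-z$ is generic for all but finitely many $z\in k$. So there is a homogeneous polynomial $\Pi$ on $L(D)_k$ which vanishes on the non-generic elements but not on all of $V_k$.

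Suppose $g$ is reducible. Then $f=h_1h_2$, where $\deg h_1\le n/2$ and $h_1$ has a root outside $k$. We have $0\le\deg\pol(h_1)\le H$, and the class number of $K$ is finite. After scaling $h_1$, the divisor $E_1=\pol(h_1)$ therefore lies in a fixed finite set. Put $E_2=D-E_1$, so that $h_i\in L(E_i)[y]$.

For $v_i\in L(E_i)_k$ consider the linear map
$$\Syl(v_1,v_2):(\ker\lambda_{E_1})_k\oplus L(E_2)_k\to L(D)_k,\qquad(u_1,u_2)\mapsto u_1v_2+v_1u_2.$$
It is injective if $v_1v_2$ is generic. Indeed, the divisors $\dv(v_i)+E_i$ are then disjoint, so $u_1v_2=-v_1u_2$ forces $u_1\in kv_1$, and $\lambda_{E_1}(v_1)\ne0$ gives $u_1=0$. By the Nullstellensatz, a fixed power $\Pi(v_1v_2)^\nu$ lies in the ideal generated by the minors of $\Syl(v_1,v_2)$ of size equal to the dimension of its source.

Fix a small $\epsilon$ and put $\ell=\lceil\nu\epsilon n\rceil<n/4$. By Lemma \ref{lem: order} we need only consider outcomes with $\ord_y\Pi(f)<\epsilon n$. For these, $\lambda_D(f)\ne0$, and one of the above minors of $\Syl(h_1,h_2)$ has order less than $\ell$.

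Now reveal everything except the switches with $i\ge3n/4$. This determines $\lambda_D(f)\in\F_q[y]$. Define the \emph{signature} of a factorization to be
$$\bigl(E_1,\ \lambda_{E_1}(h_1),\ h_2\bmod y^\ell\bigr).$$
As $\lambda_{E_1}(h_1)$ divides $\lambda_D(f)$ and $\dim L(E_2)\le H+1$, there are at most $q^{(H+1)\ell}e^{o(n)}$ signatures.

Suppose two outcomes $f=h_1h_2$ and $\hat f=\hat h_1\hat h_2$ have the same signature. Then
$$\Syl(h_1,\hat h_2)(\hat h_1-h_1,\hat h_2-h_2)=\hat f-f\equiv0\pmod{y^{\lceil3n/4\rceil}}.$$
The matrix is congruent to $\Syl(h_1,h_2)$ modulo $y^\ell$, so it too has a minor of order less than $\ell$. Cramer's rule gives $\ord_y(\hat h_1-h_1)>n/2$, and hence $\hat h_1=h_1$. So $\hat f-f\in\F_p[y]$ has a root outside $k$, which forces $\hat f=f$.

Each signature thus accounts for at most one $f$. By Lemma \ref{lem: switch} the total probability is at most $q^{(H+1)\ell}e^{o(n)}\theta^{n/4-1}$, which is exponentially small if $\epsilon$ is small enough.
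\end{proof}

\section{The geometric sieve}\label{sec: sieve}

\begin{defn}
A point $(\tau,\alpha)\in U(k)\times k^\times$ is \emph{critical} if $f(\tau,\alpha)=f'(\tau,\alpha)=0$ and $f(\cdot,\alpha)\ne0$. A critical point is \emph{defective} if $f^{[2]}(\tau,\alpha)=0$, or if there is a critical point $(\tau,\beta)$ with $\beta\ne\alpha$.
\end{defn}

There are at most $H$ critical points with a given $\alpha$. This section proves the following.

\begin{thm}\label{thm: sieve}
For $1\le r\le n$, the probability that there is a defective critical point $(\tau,\alpha)$ with $\deg\alpha>r$ is $O(e^{-\delta r})$.
\end{thm}

\subsection{Points of large degree}

Fix $\epsilon$ and a closed embedding of $U$ in an affine space. The \emph{degree} of a closed subset of $U_k\times\A^j$ is the sum of the degrees of its irreducible components. We use B\'ezout's inequality for this degree. The first lemma follows the argument of \cite{Poo04} for points of high degree.

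\begin{lem}\label{lem: curve}
For $j=0,1$ let $T_j=\{i\le\epsilon n:i\equiv j\bmod p^2\}$. Let $Y\subset U_k\times\A^1$ be a closed set of dimension at most $1$ and degree at most $N$, determined by the data other than the switches in $T_0\cup T_1$. The probability that $Y$ contains a point $(\tau,\alpha)$ with $f=f'=0$ and $\deg\alpha>\epsilon n$ is $O(Nn\theta^{\epsilon n/p^2})$.
\end{lem}

\begin{proof}
Discard the components on which $y$ is a constant of degree at most $\epsilon n$. On each remaining component the functions $y^{i-1}$, $i\in T_1$, are linearly independent over $\F_p$. By Lemma \ref{lem: switch}, the probability that $f'$ vanishes on one of these components is at most $N\theta^{|T_1|}$. Otherwise $f'$ has $O(Nn)$ zeros on them, and these do not depend on the switches in $T_0$. Apply Lemma \ref{lem: switch} again, to the equations $f(\tau,\alpha)=0$ at the zeros with $\deg\alpha>\epsilon n$.
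\end{proof}

This argument cannot treat two double roots $\alpha,\beta$, because $f(\tau,\alpha)$ and $f(\tau,\beta)$ involve the same switches. The next two lemmas replace it. Call a pair $y_1,y_2$ in a field of characteristic $p$ \emph{unrelated} if the elements $y_1^{p^j},y_2^{p^j}$ $(j\ge0)$ are all distinct. The use of the stabilizer below is familiar from zero estimates on algebraic groups.

\begin{lem}\label{lem: zero}
Let $\Omega\supset K$ be algebraically closed and let $y_1,y_2\in\Omega$ be unrelated. Let $T$ consist of $4\ell$ consecutive multiples of $p$ in $[0,n)$. Put $v_i=(y_1^i,y_2^i)$ and $\mathbf B=\sum_{i\in T}a_iv_i$. For every nonzero $G\in\Omega[z_1,z_2]$ of degree at most $\Delta$,
$$\P(G(\mathbf B)=0)\le2\Delta^2\theta^{\ell/2}.$$
\end{lem}

\begin{proof}
Let $Y$ be one of the at most $\Delta$ components of $G=0$, and let $\Sigma=\{z\in\Omega^2:Y+z=Y\}$. This is an $\F_p$-subspace. Split $T$ into its lower and upper halves, and write $\mathbf B=\mathbf B_1+\mathbf B_2$ accordingly. Let $\mathcal V$ be the $\F_p$-span of the $v_i$ in the upper half, and let $\rho$ be the codimension of $\mathcal U=\mathcal V\cap\Sigma$ in $\mathcal V$.

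Let $\mathbf B_2'$ be an independent copy of $\mathbf B_2$. Distinct translates of $Y$ meet in at most $\Delta^2$ points. The $v_i$ are linearly independent over $\F_p$, since $y_1$ is transcendental. By the Cauchy--Schwarz inequality and Lemma \ref{lem: switch},
\begin{equation}\label{eq: CS}
\P(\mathbf B\in Y)^2\le\P\bigl(\mathbf B_1\in(Y-\mathbf B_2)\cap(Y-\mathbf B_2')\bigr)\le\Delta^2\theta^{2\ell}+\P(\mathbf B_2-\mathbf B_2'\in\Sigma)\le\Delta^2\theta^{2\ell}+\theta^\rho.
\end{equation}
We claim that $\Delta\ge p^{\ell-\rho}$. As $\theta\ge1/2$, this gives $\theta^\rho\le\Delta\theta^\ell$, and the lemma follows from \eqref{eq: CS}.

We may assume $s=\ell-\rho\ge1$. We first show that the $2s$ additive functions $z_1^{p^j},z_2^{p^j}$ $(0\le j<s)$ are linearly independent over $\Omega$ on $\mathcal U$. Suppose a nontrivial combination $\Lambda$ vanishes on $\mathcal U$. Then $\Lambda,\Lambda^p,\ldots,\Lambda^{p^\rho}$ give $\rho+1$ elements of the $\rho$-dimensional space $\Hom_{\F_p}(\mathcal V/\mathcal U,\Omega)$. So a nontrivial combination of them vanishes on $\mathcal V$. As a polynomial it is nonzero, and it is a combination of the $2\ell$ monomials $z_1^{p^j},z_2^{p^j}$ $(0\le j<\ell)$. Evaluating it at the $2\ell$ vectors $v_i$ gives a Vandermonde system with the distinct nonzero nodes $y_1^{p^{j+1}},y_2^{p^{j+1}}$. This is a contradiction.

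Complete these $2s$ functions to a basis of $\Hom_{\F_p}(\mathcal U,\Omega)$. The basis generates the algebra of all functions $\mathcal U\to\Omega$, and the $p$-th power of a basis element is again additive. So the monomials in the basis with exponents less than $p$ span this algebra, and by counting they are linearly independent. Expanding exponents in base $p$, we see that the monomials $z_1^{e_1}z_2^{e_2}$ with $e_1,e_2<p^s$ are linearly independent on $\mathcal U$.

But $Y$ contains a translate of $\mathcal U$, so a nonzero polynomial of degree at most $\Delta$ vanishes on $\mathcal U$. Hence $\Delta\ge p^s$.
\end{proof}

\begin{lem}\label{lem: incidence}
Condition on the $a_i$ with $p\nmid i$. Let $Z\subset U_k\times\A^2$ be a given irreducible curve of degree $O(n^2)$ which dominates $U$, and whose last two coordinates $y_1,y_2\in k(Z)$ are unrelated. The probability $\pi$ that $Z$ contains a point $(\tau,\alpha,\beta)$ with
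\begin{equation}\label{eq: witness}
\deg\alpha>\epsilon n,\qquad f(\tau,\alpha)=f(\tau,\beta)=0
\end{equation}
is $O(e^{-\delta n})$, uniformly in $Z$ and in the conditioning.
\end{lem}

\begin{proof}
Put $\ell=\lfloor\epsilon n/(8p)\rfloor$ and write $f=\Theta+A+B$, where
$$A=\sum_{0\le i<4\ell}a_{pi}y^{pi},\qquad B=\sum_{4\ell\le i<8\ell}a_{pi}y^{pi}.$$
We may condition on all of $\Theta$ and assume $\pi>0$. Call a point of $Z$ satisfying \eqref{eq: witness} a \emph{solution} for $(A,B)$. For fixed $B$, a given point is a solution with probability at most $\theta^{4\ell}$, by Lemma \ref{lem: switch}.

For $h\in V[y]$ of degree at most $n$, write $\mathbf h=(h(y_1),h(y_2))\in k(Z)^2$. On the smooth projective model of $Z$ there is an effective divisor $E$ of degree $N=O(n^3)$ such that $L(E)$ contains $y_1$ and both coordinates of every such $\mathbf h$. Put
$$\Delta=\lceil145N^2/\pi\rceil,\qquad t=4\Delta N,\qquad J=\lceil8t/\pi\rceil.$$
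If $t\theta^{4\ell}>\pi/4$, then $\pi^2=O(N^3\theta^{4\ell})$ and we are done. So assume $t\theta^{4\ell}\le\pi/4$.

\emph{Sampling.} Call $B$ \emph{popular} if a solution exists with conditional probability at least $\pi/2$. Then $B$ is popular with probability at least $\pi/2$. Fix a popular $B$, draw independent copies $A_1,A_2,\ldots$ of $A$, and record a new solution whenever one appears. While fewer than $t$ points have been recorded, the next draw supplies a new one with probability at least $\pi/2-t\theta^{4\ell}\ge\pi/4$. By Markov's inequality, $J$ draws supply $t$ distinct points with probability at least $1/2$.

By averaging we can fix $A_1,\ldots,A_J$ and a set $\mathcal B$ of values of $B$, of probability at least $\pi/4$, with the following property. For each $B\in\mathcal B$ there are $t$ distinct points of $Z$, at each of which $\boldsymbol\Theta+\mathbf B=-\mathbf A_j$ for some $j$.

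\emph{Interpolation.} Let $G\in k[z_0,z_1,z_2]$ have degree less than $\Delta$ in each variable. Then $G(y_1,\mathbf h)\in L(3\Delta E)$. This space has dimension at most $t$, and its nonzero elements have fewer than $t$ zeros. Since $Jt\le144\Delta^2N^2/\pi<\Delta^3$, we can choose $G\ne0$ such that
$$G(y_1,-\mathbf A_j)=0\quad\text{in }k(Z)\qquad(1\le j\le J).$$
For $B\in\mathcal B$, the function $G(y_1,\boldsymbol\Theta+\mathbf B)$ has $t$ zeros and so vanishes identically.

As $y_1$ is transcendental over $k$, the polynomial $G(y_1,\boldsymbol\Theta+(z_1,z_2))\in k(Z)[z_1,z_2]$ is nonzero, of degree at most $2\Delta$. Lemma \ref{lem: zero} gives $\pi/4\le8\Delta^2\theta^{\ell/2}$. Hence $\pi^3=O(N^4\theta^{\ell/2})$.
\end{proof}

\begin{prop}\label{prop: large}
For fixed $\epsilon$, w.o.p.\ there is no defective critical point with $\deg\alpha>\epsilon n$.
\end{prop}

\begin{proof}
Assume \eqref{eq: nonzero}. For $j\ge1$ put
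\begin{equation}\label{eq: Psi}
\Psi_j=f(y^{p^j})-f(y)^{p^j}=\sum_i\bigl(a_i-a_i^{p^j}\bigr)y^{ip^j}.
\end{equation}
This polynomial is nonzero and does not depend on the switches. Also $f^{[2]}$ does not depend on the switches with $i\equiv0,1\pmod{p^2}$. Fix a sufficiently small $\epsilon'\le\epsilon$. By Lemma \ref{lem: curve}, w.o.p.\ every critical point with $\deg\alpha>\epsilon n$ satisfies
\begin{equation}\label{eq: three}
f^{[2]}(\tau,\alpha)\ne0,\qquad\Psi_j(\tau,\alpha)\ne0\quad(p\le p^j\le n^3),\qquad\deg\tau>\epsilon'n.
\end{equation}
For the last condition, take $Y$ to be the union of the $O(q^{\epsilon'n})$ lines $\{\tau\}\times\A^1$ with $\deg\tau\le\epsilon'n$. Moreover, w.o.p.
\begin{equation}\label{eq: no line}
f'(\cdot,\beta)\ne0\qquad\text{whenever }\deg\beta>\epsilon'n/H.
\end{equation}
Indeed, a violating $\beta$ is one of the at most $n$ roots of $\partial f'$, which do not depend on the switches. So Lemma \ref{lem: switch} applies, with the indices $i\le\epsilon'n/H$ congruent to $1$ modulo $p$.

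Suppose that $(\tau,\alpha)$ and $(\tau,\beta)$ are distinct critical points with $\deg\alpha>\epsilon n$. By \eqref{eq: three} and \eqref{eq: deg tau}, both $\alpha$ and $\beta$ have degree greater than $\epsilon'n/H$. The point $(\tau,\alpha,\beta)$ lies on a component $Z$, of dimension at least $1$, of
$$\{f'(y_1)=f'(y_2)=0\}\subset U_k\times\A^2.$$
Since $\deg\tau$ is large, no nonzero element of $V$ vanishes at $\tau$, so $f'(\tau,y)\ne0$. The fibre of $Z$ over $\tau$ is therefore finite, and $Z$ is a curve dominating $U$.

By \eqref{eq: no line}, neither $y_1$ nor $y_2$ is constant on $Z$. They are distinct because $\alpha\ne\beta$. If $y_2=y_1^{p^j}$ with $j\ge1$, then $p^j\le\deg Z\le n^3$ and $\Psi_j(\tau,\alpha)=0$, contrary to \eqref{eq: three}. If $y_1=y_2^{p^j}$, then $\deg\beta=\deg\alpha$ and we get the same contradiction at $(\tau,\beta)$. So $y_1,y_2$ are unrelated.

There are $O(n^2)$ components, each of degree $O(n^2)$, and they depend only on the $a_i$ with $p\nmid i$. Lemma \ref{lem: incidence} completes the proof.
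\end{proof}

\subsection{Points of small degree}

A \emph{cluster} $\mathfrak c$ is a set of one or two monic primes of $\F_p[y]$, different from $y$. Its degree is the sum of their degrees. We say that $\{R\}$ \emph{occurs} if there is a critical point $(\tau,\alpha)$ with $R(\alpha)=0$ such that either $f^{[2]}(\tau,\alpha)=0$, or $(\tau,\beta)$ is critical for another root $\beta$ of $R$. We say that $\{R_1,R_2\}$ \emph{occurs} if there are critical points $(\tau,\alpha),(\tau,\beta)$ with $R_1(\alpha)=R_2(\beta)=0$. These events depend only on $f$ modulo $\prod_{R\in\mathfrak c}R^3$.

\begin{lem}\label{lem: clusters}
$\displaystyle\sum_{\mathfrak c}p^{\deg\mathfrak c/4}\,\P^*(\mathfrak c\text{ occurs})=O(1)$.
\end{lem}

\begin{proof}
Choose an $\F_p$-basis $w_1=1,w_2,\ldots,w_s$ of $W$ and write $\tilde f=\sum w_jB_j$ with $B_j\in\F_p[y]$. Let $\alpha\ne0$ have degree $r$ and put $Q=p^r$. Under $\P^*$ the triples $(B_j(\alpha),B_j'(\alpha),B_j^{[2]}(\alpha))$ are independent and uniform in $\F_Q^3$.

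Condition on $B_2,\ldots,B_s$. A given point $(\tau,\alpha)$ is critical with probability at most $Q^{-2}$. Once $B_1(\alpha)$ is known there are at most $H$ candidates for $\tau$. So a critical point with this $\alpha$ exists with probability at most $H/Q$, and one with $f^{[2]}=0$ exists with probability at most $H/Q^2$.

It follows that a cluster $\{R_1,R_2\}$ with degrees $r_1\le r_2$ occurs with probability $O(r_1r_2\,p^{-r_1-2r_2})$. There are at most $p^r/r$ primes of degree $r$, so these clusters contribute $O(\sum_{r_2}r_2\,p^{-r_2/2})=O(1)$.

Two distinct roots of one prime of degree $r$ can be labelled $\alpha,\alpha^{p^i}$ with $1\le i\le r/2$. If both give critical points over $\tau$, then $\tau$ is a zero of $\psi=\Psi_i(\cdot,\alpha)\in L(p^iD)_k$, where $\Psi_i$ is defined by \eqref{eq: Psi}. This function does not depend on $B_1$. If $\psi\ne0$, it has at most $H\sqrt Q$ zeros, and the resulting probability is at most $HQ^{-3/2}$.

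It remains to treat $\psi=0$. If some $w_j$ is nonconstant, then $\psi$ depends on $B_j$ through the term $(w_j-w_j^{p^i})B_j(\alpha)^{p^i}$. So $\psi=0$ with probability at most $1/Q$, and this case contributes at most $H/Q^2$. If $W\subset\F_q$, then $V_k=k+ku$. Since $1,u,u^{p^i}$ are linearly independent over $k$, the equation $\psi=0$ forces $f(\cdot,\alpha)$ to be constant, and there is no critical point with this $\alpha$.

Thus $\{R\}$ occurs with probability $O(r^2p^{-3r/2})$, and these clusters contribute $O(\sum_rr\,p^{-r/4})=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sieve}]
By Proposition \ref{prop: large} we may assume that all defective critical points have $\deg\alpha\le\epsilon_0n/6$. One with $\deg\alpha>r$ then makes a cluster of degree between $r$ and $\epsilon_0n/3$ occur. By Lemmas \ref{lem: fourier} and \ref{lem: clusters}, this has probability at most
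$$\sum_{\deg\mathfrak c>r}p^{\deg\mathfrak c/20}\,\P^*(\mathfrak c\text{ occurs})=O(p^{-r/5}).$$
\end{proof}

\section{Simple branch points}\label{sec: branch}

\begin{lem}\label{lem: few}
For fixed $\epsilon\le\epsilon_0/9$, w.o.p.\ there are at most $2H\epsilon n$ defective critical points.
\end{lem}

\begin{proof}
By Proposition \ref{prop: large} we may assume that every cluster which occurs has degree at most $2\epsilon n$. Take a maximal family of disjoint clusters which occur. If its total degree is at least $\epsilon n$, then a subfamily has total degree $t\in[\epsilon n,3\epsilon n]$. By Lemma \ref{lem: fourier}, a given disjoint family of total degree $t$ occurs with probability at most $p^{t/20}\prod\P^*(\mathfrak c\text{ occurs})$. The sum over all such families is at most
$$p^{-\epsilon n/5}\prod_{\mathfrak c}\bigl(1+p^{\deg\mathfrak c/4}\,\P^*(\mathfrak c\text{ occurs})\bigr)=O(p^{-\epsilon n/5}).$$

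So w.o.p.\ the set $\mathcal A$ of roots of the primes in the maximal family has fewer than $\epsilon n$ elements. At most $H\epsilon n$ critical points have $\alpha\in\mathcal A$. Let $(\tau,\alpha)$ be defective with $\alpha\notin\mathcal A$. By maximality $f^{[2]}(\tau,\alpha)\ne0$, so there is another critical point $(\tau,\beta)$. Again by maximality, every such $\beta$ lies in $\mathcal A$. This leaves at most $H\epsilon n$ values of $\tau$, and each determines $\alpha$.
\end{proof}

\begin{lem}\label{lem: many}
There is $\delta_0>0$ such that w.o.p.\ there are at least $\delta_0n$ critical points with $\partial f(\tau,\alpha)\ne0$.
\end{lem}

\begin{proof}
Assume \eqref{eq: nonzero}. The roots of $\partial f$ do not depend on the switches. By Lemma \ref{lem: switch}, w.o.p.\ none of those outside $k$ is a root of $f'$.

Reveal everything except the switches with $p\mid i$. This determines $f'$, and we choose a root $\gamma\notin k$ of $f'$. Let $\Gamma$ be the smooth projective curve over $\F_q$, not necessarily geometrically connected, with function field $K(\gamma)$. It has degree at most $n$ over $X$, and $\gamma$ has degree at most $H$ on it by \eqref{eq: gonality}. So $f(\gamma)$ and the nonzero function $(\partial f)(\gamma)$ have $O(n)$ poles, counted with multiplicity.

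Let $\mathcal E\subset k$ consist of $0$ and the finite values of $\gamma$ at the points of $\Gamma(k)$ which lie over $X\setminus U$ or are zeros of $(\partial f)(\gamma)$. This is a Galois stable set of size $O(n)$, already determined. Put
$$\mathcal N=N_{K(\gamma)/\F_q(\gamma)}\,f(\gamma).$$
It is a rational function in $\gamma$ of degree $O(n)$, with finite poles only in $\mathcal E$. If $\mathcal N\ne0$, each zero $\alpha\in k\setminus\mathcal E$ comes from a critical point $(\tau,\alpha)$ with $\partial f(\tau,\alpha)\ne0$.

At most $q^{\delta_0n}e^{o(n)}$ such rational functions are zero or have fewer than $\delta_0n$ distinct zeros in $k\setminus\mathcal E$. To see this, choose the monic polynomial having these zeros as its simple roots, and apply Lemma \ref{lem: count}. On the other hand, $\mathcal N$ is a monic polynomial of degree between $1$ and $H$ in $\sum_{p\mid i}\eta_ib_i\gamma^i$, with revealed coefficients. By Lemma \ref{lem: switch} the probability of failure is at most $Hq^{\delta_0n}e^{o(n)}\theta^{n/p}$. This is exponentially small for small $\delta_0$.
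\end{proof}

\begin{prop}\label{prop: branch}
W.o.p.\ there are at least $\delta_0n/2$ points $\tau\in U(k)$ such that $g(\tau,y)$ has degree $\deg g$, has one double root $\alpha$ with $\partial g(\tau,\alpha)\ne0$, and has no other multiple root.
\end{prop}

\begin{proof}
Start with the critical points of Lemma \ref{lem: many} and remove the defective ones. The rest have distinct $\tau$. Remove also those for which $\tau$ is a zero of $a_n$, or of $g(\cdot,\beta)$ for a root $\beta$ of $yc(y)$. These functions are nonzero elements of $V_k$, so this removes at most $H(\deg c+2)$ points. By Lemmas \ref{lem: few} and \ref{lem: content} with a small $\epsilon$, w.o.p.\ at least $\delta_0n/2$ points remain.

At a remaining point $(\tau,\alpha)$ we have $c(\alpha)\ne0$, so $\alpha$ is a root of $g(\tau,y)$ of multiplicity exactly $2$, and $\partial g(\tau,\alpha)\ne0$. Any multiple root $\beta$ of $g(\tau,y)$ satisfies $\beta c(\beta)\ne0$. So $(\tau,\beta)$ is critical, and $\beta=\alpha$.
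\end{proof}

\section{The Galois group}\label{sec: galois}

We use two classical facts. The first is Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti09}: if a function field $F$ over $\F_q$ is the compositum of subfields of genera $\mathfrak g_1,\mathfrak g_2$ and indices $n_1,n_2$, then its genus is at most $n_1\mathfrak g_1+n_2\mathfrak g_2+(n_1-1)(n_2-1)$. The second is Hermite's theorem for function fields \cite[\S8.23]{Gos96}: $K$ has only finitely many separable extensions of bounded degree whose different has bounded degree.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $\ell_0=4H/\delta_0$. Let $K'$ be the compositum of $K\F_{q^{H!}}$ and all separable extensions $K_0/K$ with $[K_0:K]\le\ell_0$ and $\deg\Diff(K_0/K)\le2\ell_0H$. This is a finite extension which does not depend on $n$. W.o.p.\ $m=\deg g\ge n/2$, the polynomial $g$ is irreducible over $K'$, and the conclusion of Proposition \ref{prop: branch} holds. We show that these three properties suffice.

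Since $g$ is irreducible and has a specialization with a simple root, it is separable. Each irreducible factor $h$ of $g$ over $Kk$ has $\deg\pol(h)\ge1$, so there are at most $H$ of them. The monic ones are permuted by Frobenius, so they are defined over $K\F_{q^{H!}}\subset K'$. Hence $G=\Gal(g/Kk)$ is transitive.

At a point $\tau$ of Proposition \ref{prop: branch}, Hensel's lemma factors $g$ over $k[[x-x(\tau)]]$ into linear factors and one quadratic, which is Eisenstein in $y-\alpha$. So the inertia group at $\tau$ is generated by a transposition.

Call two roots of $g$ equivalent if they are equal or their transposition lies in $G$. This is an equivalence relation. It is preserved by $\Gal(g/K)$, in which $G$ is normal. Say there are $\ell$ classes, each of size $b=m/\ell$. We must show that $\ell=1$.

Let $\vartheta$ be a root of $g$ and $F=K(\vartheta)$, a field with constant field $\F_q$. The stabilizer of the class of $\vartheta$ defines a field $K\subset K_0\subset F$ with $[K_0:K]=\ell$ and $[F:K_0]=b$. Apply Castelnuovo's inequality to $F=K_0\cdot\F_q(\vartheta)$ and to $F=K\cdot\F_q(\vartheta)$. With \eqref{eq: gonality} and the Riemann--Hurwitz formula, it gives
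$$\deg\Diff(F/K_0)\le2bH,\qquad\deg\Diff(F/K)\le2mH.$$
The transpositions in $G$ fix every class. So $K_0/K$ is unramified at our $\delta_0n/2$ points, and $F/K_0$ ramifies above each of them. The first inequality now gives $b\ge\delta_0n/(4H)$, whence $\ell\le\ell_0$. The second, with transitivity of the different, gives $\deg\Diff(K_0/K)\le2mH/b\le2\ell_0H$.

Thus $K_0\subset K'$, and $g$ is irreducible over $K_0$. This means $b=m$, so $G=S_m$. Consequently the splitting field of $g$ over $K$ has group $S_m$ and is linearly disjoint from $Kk$. Its compositum with the splitting field of $c$ has group $C\times S_m$.
\end{proof}

\section{Squarefree discriminants}\label{sec: squarefree}

We now work in the setting of Theorem \ref{thm: limit}. Here $u=0$, $W=V=\F_q[x]_{\le d}$, $U=\A^1$ and $H=d$.

Extend $\P^*$ to a probability measure on the collection of residues of $f$ modulo $R^3$, for all monic primes $R\in\F_p[y]$. These residues are independent. They are uniform for $R\ne y$, and $f\bmod y^3$ has three independent coefficients of law $\mu$. This measure does not depend on $n$. Lemma \ref{lem: fourier}, applied to the coefficients of index at least $3$, shows that $\P(\mathcal E)\to\P^*(\mathcal E)$ for each event $\mathcal E$ involving finitely many $R$.

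\begin{lem}\label{lem: tails}
Let $1\le r\le n$. For each of the following conditions, the probability that it holds for some $\alpha$ with $\deg\alpha>r$ is $O(e^{-\delta r})$.
\begin{enumerate}
\item[(i)] $f(\cdot,\alpha)=0$.
\item[(ii)] There is a critical point $(\tau,\alpha)$ with $\partial f(\tau,\alpha)=0$.
\item[(iii)] $f(\tau,\alpha)=f'(\tau,\alpha)=0$, where $\tau\in k$ is given. The bound is uniform in $\tau$.
\end{enumerate}
For a given $\alpha\ne0$, each condition has $\P^*$-probability $O(p^{-2\deg\alpha})$.
\end{lem}

\begin{proof}
Use the notation of the proof of Lemma \ref{lem: clusters}, with $w_1=1$ and $w_2=x$. Given the other coordinates, (i) prescribes $B_1(\alpha)$ and $B_2(\alpha)$, and (iii) prescribes $B_1(\alpha)$ and $B_1'(\alpha)$. For (ii), note that $\partial f(\cdot,\alpha)$ does not depend on $B_1$. It is zero with probability at most $1/Q$, and then a critical point exists with probability at most $H/Q$. Otherwise it has at most $d$ zeros, each critical with probability at most $Q^{-2}$. This proves the last assertion.

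Together with Lemma \ref{lem: fourier}, it handles the range $r<\deg\alpha\le\epsilon_0n/2$. For larger degrees use Lemma \ref{lem: content} in case (i), and Lemma \ref{lem: curve} with $Y=\{\partial f=0\}$ or $Y=\{\tau\}\times\A^1$ in cases (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: limit}]
By Theorem \ref{thm: main} it suffices to find the limit of $\P(c=1)$. We have $y\mid c$ with probability $\mu(0)$. Under $\P^*$ the other monic primes $P\in\F_q[y]$ divide $c$ independently, with probabilities $q^{-(d+1)\deg P}$. By Lemma \ref{lem: tails}(i), the limit is
$$(1-\mu(0))\prod_{P\ne y}\bigl(1-q^{-(d+1)\deg P}\bigr)=(1-\mu(0))\,\frac{1-q^{-d}}{1-q^{-d-1}}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: squarefree}]
As $f$ is monic, the order of $\disc_y(f)$ at $\tau\in k$ is the sum over $\alpha$ of the intersection multiplicities of $f$ and $f'$ at $(\tau,\alpha)$. At a common zero the multiplicity is $1$ exactly when the Jacobian $2f^{[2]}\,\partial f$ is nonzero. So the discriminant fails to be squarefree exactly when there is a \emph{witness} of one of two types:
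\begin{enumerate}
\item[(a)] a point $(\tau,\alpha)\in k^2$ at which $f=f'=f^{[2]}\,\partial f=0$;
\item[(b)] two distinct points $(\tau,\alpha),(\tau,\beta)\in k^2$ at which $f=f'=0$.
\end{enumerate}
Let $\mathcal F$ be the event that a witness exists. Let $\mathcal F_r$ be the event that there is one whose $y$-coordinates have degree at most $r$. The events $\mathcal F_r$ increase with $r$, and $\P(\mathcal F_r)\to\P^*(\mathcal F_r)$ as $n\to\infty$.

Let $1\le r_0\le r\le n$. Suppose that $f\in\mathcal F\setminus\mathcal F_r$ and that all roots of $c$ have degree at most $r_0$. A witness contains a point $(\tau,\alpha)$ with $\deg\alpha>r$, and this point is critical. If it is not defective and $\partial f(\tau,\alpha)\ne0$, then the witness has type (b) and $(\tau,\beta)$ is not critical. So $\beta c(\beta)=0$ and $\deg\beta\le r_0$. The polynomials $f(\cdot,\beta)$ and $f'(\cdot,\beta)$ are not both zero, since otherwise $(\tau,\beta)$ would be a witness of type (a) for $\mathcal F_r$. Both vanish at $\tau$, so $\deg\tau\le dr_0$. By Theorem \ref{thm: sieve} and Lemma \ref{lem: tails},
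$$\P(\mathcal F\setminus\mathcal F_r)=O\bigl(e^{-\delta r_0}+q^{dr_0}e^{-\delta r}\bigr).$$
Letting $n$, $r$ and $r_0$ tend to infinity in this order, we find that the limit exists and
$$\sigma(\mu)=1-\P^*\Bigl(\bigcup_r\mathcal F_r\Bigr).$$

To prove positivity, condition $\P^*$ on $f\equiv1\pmod R$ for all primes $R$ of degree at most $r_0$. This has positive probability, since $\mu(1)>0$. No witness can then have a $y$-coordinate of degree at most $r_0$. A witness therefore implies that (i) or (ii) of Lemma \ref{lem: tails} holds with $\deg\alpha>r_0$, or that a cluster occurs whose primes all have degree greater than $r_0$. These events are independent of the conditioning. By Lemmas \ref{lem: tails} and \ref{lem: clusters}, their total $\P^*$-probability is less than $1/2$ for large $r_0$. Hence $\sigma(\mu)>0$.
\end{proof}

\begin{rem}
The event used to prove positivity also gives $c=1$. So, with probability bounded away from zero, $f$ has group $S_n$ and squarefree discriminant. In that case $\F_q[x][y]/(f)$ is integrally closed, and the splitting field is an $A_n$-extension of $\F_q(x,\sqrt{\disc_y f})$ unramified at all finite primes.
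\end{rem}

\begin{rem}
For the uniform law with $d=1$ the constant is explicit. Let $\alpha$ have degree $r$ over $\F_q$ and put $Q=q^r$. Under $\P^*$, the polynomials $f(\cdot,\alpha)$ and $f'(\cdot,\alpha)$ have no common zero with probability $1-Q^{-1}+Q^{-3}-Q^{-4}$. They have a given common zero $\tau\in\F_Q$ with $f^{[2]}\,\partial f\ne0$ with probability $(Q-1)^2Q^{-4}$. To avoid witnesses of type (b), $\tau$ must have degree $r$, and different closed points $\alpha$ must give different closed points $\tau$. If $\pi_r$ is the number of monic primes of degree $r$ in $\F_q[y]$, we obtain
$$\sigma(\mu)=\prod_{r\ge1}\ \sum_{j=0}^{\pi_r}\binom{\pi_r}j^2j!\,\Bigl(\frac{r(q^r-1)^2}{q^{4r}}\Bigr)^j\bigl(1-q^{-r}+q^{-3r}-q^{-4r}\bigr)^{\pi_r-j}.$$
\end{rem}

\end{document}
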